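\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand\D{{\mathbb D}}
\newcommand\F{{\mathbb F}}
\renewcommand\H{{\mathbb H}}
\newcommand\K{{\mathbb K}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\U{{\mathbb U}}
\newcommand\V{{\mathbb V}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\Funpm{{\F_1^\pm}}
\newcommand\del{\backslash}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\title{Foundations of $3$-connected matroids}
\author{Claude}
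\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid proved that the foundation of a matroid without $U^2_5$- and $U^3_5$-minors is a tensor product of copies of $\U$, $\D$, $\H$, $\F_3$ and $\F_2$. We determine exactly which products belong to $3$-connected matroids: they are $\U$, $\H$ and $F_0\otimes\D^{\otimes m}$ with $F_0\in\{\Funpm,\F_2,\F_3,\K\}$ and $m\geq0$.

The main step holds for all matroids. If the $U^2_4$-minors of a $3$-connected matroid contribute more than one factor to its foundation, then each of these factors comes with a non-Fano minor and a dual non-Fano minor.

We also extend the structure theorem to $2$-regular matroids, which requires one more building block. In contrast, no finite list of building blocks exists for the matroids without $U^2_6$-, $U^3_6$- and $U^4_6$-minors, even for those that are representable over every field with at least four elements.
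\end{abstract}

\maketitle

\section*{Introduction}

The foundation $F_M$ of a matroid $M$ is the pasture whose morphisms to a pasture $P$ are the rescaling classes of $P$-representations of $M$. We use the notation of \cite{BL}: $\Funpm$, $\U$, $\D$ and $\H$ are the regular, near-regular, dyadic and hexagonal partial fields, and $\K=\F_2\otimes\F_3$ is the Krasner hyperfield. A matroid is \emph{without large uniform minors} if it has no minor of type $U^2_5$ or $U^3_5$. The structure theorem of Baker and Lorscheid \cite[Thm.~B]{BL} says that the foundation of such a matroid is a tensor product of copies of $\U$, $\D$, $\H$, $\F_3$ and $\F_2$.

Direct sums and $2$-sums turn into tensor products of foundations \cite{BLWZ}. So all of these products occur, and the theorem by itself does not say what a single $3$-connected component can contribute. We answer this question, and then examine how far the hypothesis on uniform minors can be removed.

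\subsection*{The structure theorem for $3$-connected matroids}

\begin{thmA}\label{thmA}
A pasture is the foundation of a $3$-connected matroid without large uniform minors if and only if it is isomorphic to
\[
 \U,\qquad \H,\qquad\text{or}\qquad F_0\otimes\D^{\otimes m}\quad\text{with } F_0\in\{\Funpm,\F_2,\F_3,\K\}\text{ and }m\geq0.
\]
\end{thmA}

Thus $\U$ and $\H$ never share a $3$-connected matroid with another factor, while $\D$ occurs with every multiplicity. Fields cannot distinguish $\D$ from $\D^{\otimes m}$ for $m\geq1$. Valuations can: $m$ is the dimension of the space of valuations of $M$ up to rescaling.

\subsection*{Arbitrary matroids}

The embedded $U^2_4$-minors of any matroid $M$ fall into classes, which we call \emph{blocks}; see section~\ref{ss:blocks}. Each block $\gamma$ defines a pasture $F_\gamma$, and $F_M$ is the tensor product of the $F_\gamma$ and possibly $\F_2$. The restriction in Theorem~\ref{thmA} comes from the following result, which makes no assumption on minors or on representability.

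\begin{thmA}\label{thmB}
Let $M$ be a $3$-connected matroid with more than one block, and let $\gamma$ be any block. Then $M$ has embedded minors of types $F_7^-$ and $(F_7^-)^\ast$ all of whose $U^2_4$-minors lie in $\gamma$. In particular, there is a morphism $\D\to F_\gamma$.
\end{thmA}

\subsection*{Finite lists in the presence of large uniform minors}

Let $\V$ be the $2$-regular partial field, which is the foundation of $U^2_5$.

\begin{thmA}\label{thmC}
The foundation of a $3$-connected $2$-regular matroid is $\Funpm$, $\U$ or $\V$. Consequently, if every $3$-connected component of $M$ is $2$-regular or without large uniform minors, then $F_M$ is a tensor product of copies of $\V$, $\U$, $\D$, $\H$, $\F_3$ and $\F_2$.
\end{thmA}

One would like to have such a finite list for all matroids that exclude the next larger uniform matroids, or at least for the quaternary ones. There is none.

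\begin{thmA}\label{thmD}
For every $m\geq1$ there is a $3$-connected matroid $N_m$ such that:
\begin{enumerate}
\item $N_m$ is representable over every field with at least four elements;
\item $N_m$ has no minor of type $U^2_6$, $U^3_6$ or $U^4_6$;
\item the group $F_{N_m}^\times$ has finite rank at least $m$, and in every tensor decomposition of $F_{N_m}$ some factor has a unit group of this rank.
\end{enumerate}
\end{thmA}

We do not classify the pastures $F_\gamma$ for arbitrary matroids. Theorem~\ref{thmD} shows that such a classification must involve infinite families as soon as $U^2_5$ and $U^3_5$ are admitted.

\subsection*{Earlier work}

Whittle \cite{Whittle} determined the fields over which a $3$-connected ternary matroid can be represented. Semple and Whittle \cite{SW} proved that a $3$-connected matroid without large uniform minors that is representable over a field is binary or ternary; we use this result. Oxley, Semple and Vertigan \cite{OSV} proved unique representability for $3$-connected $k$-regular matroids. These theorems concern fields and partial fields, which do not determine the foundation. Baker, Lorscheid and Zhang \cite{BLZ} gave the presentation of $F_M$ that we use, a variant of it for $3$-connected matroids, and a catalogue of the foundations of $3$-connected matroids on at most eight elements. See \cite{BJL} for a recent account of the theory.

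Several of our arguments have classical models. Proposition~\ref{prop:round} refines Seymour's theorem \cite{Seymour} that any two elements of a $3$-connected non-binary matroid lie in a $U^2_4$-minor. The minimal matroids in the proof of Theorem~\ref{thmB} have two complementary relaxed circuit-hyperplanes; such matroids appear in work of Oxley and Taylor \cite{OT}. The last step in the proof of Theorem~\ref{thmC} is the comparison of two matroids along a deletion pair from \cite{GGK}. Adding a free point to the line spanned by two disjoint edges of a graph, as we do for $N_m$, is done for complete graphs in the introduction of \cite{BOSW}.

\subsection*{Content overview}

Section~\ref{s:background} fixes notation and states the results on foundations that we quote. Section~\ref{s:moving} develops the tools for moving $U^2_4$-minors through a matroid. We prove Theorem~\ref{thmB} in section~\ref{s:blocks}, Theorem~\ref{thmA} in section~\ref{s:structure}, and Theorems~\ref{thmC} and~\ref{thmD} in section~\ref{s:large}. Section~\ref{s:applications} contains applications.

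\section{Background}\label{s:background}

\subsection{Notation}

For standard facts and named matroids we refer to \cite{Oxley}. All minors are \emph{embedded}: a minor of $M$ is a matroid $M/C\del D$ together with the disjoint sets $C$ and $D$, where $C$ is independent and $D$ is coindependent. We identify its bases with the bases of $M$ that contain $C$ and avoid $D$. A minor $K$ \emph{contains} a minor $N$ if $N$ arises from $K$ by further contractions and deletions. We often write $N$ for the ground set of $N$.

An \emph{octahedron} is a minor of type $U^2_4$. A \emph{pentagon} is a minor of type $U^2_5$ or $U^3_5$; it contains five octahedra. The other connected non-binary matroids on five elements are the parallel extension $C_5^\ast$ of $U^2_4$ and its dual $C_5$. They contain two octahedra each.

Let $\lambda_K(W)=r_K(W)+r_K^\ast(W)-|W|$ be the connectivity function of $K$. For a non-loop $f\notin W$ we have
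\begin{equation}\label{eq:contract}
 \lambda_{K/f}(W)=r_K(W+f)-1+r_K^\ast(W)-|W|.
\end{equation}
So contracting $f$ lowers $\lambda(W)$ by one if $f\in\cl(W)$, and leaves it unchanged otherwise. We say that $W$ \emph{carries} a minor $N$ if $|N-W|\leq1$. If $\lambda_K(W)\leq1$, then every octahedron and every pentagon of $K$ is carried by $W$ or by its complement.

We use Tutte's linking theorem: if $A$ and $V$ are disjoint and $\lambda_K(W)\geq k$ whenever $V\subset W\subset E(K)-A$, then $K$ has a minor $K'$ on $A\cup V$ with $\lambda_{K'}(V)\geq k$.

\begin{lemma}\label{lem:collapse}
Let $K'$ be a minor of $K$ and $V\subset E(K')$ with $\lambda_{K'}(V)=\lambda_K(V)$. Then the functions $r$, $r^\ast$ and $\lambda$ of $K$ and $K'$ agree on all subsets of $V$.
\end{lemma}

\begin{proof}
Neither $r(V)$ nor $r^\ast(V)$ increases in a minor, so both are unchanged. Hence the contracted set is skew to $V$, and thus to every subset of $V$. The same holds for the deleted set in the dual.
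\end{proof}

\subsection{Foundations and blocks}\label{ss:blocks}

We quote the following facts.
\begin{itemize}
\item[(F1)] The group $F_M^\times$ is generated by $-1$ and the cross ratios of the octahedra of $M$. These cross ratios are the fundamental elements of $F_M$. Each depends only on the four hyperplanes of $M$ that it involves, and they are compatible with minors and duality \cite[sections 3 and 4]{BL}.
\item[(F2)] $F_M$ is the colimit of the foundations of the minors of $M$ of types $U^2_4$, $U^2_5$, $U^3_5$, $C_5$, $C_5^\ast$, $U^2_4\oplus U^1_2$, $F_7$ and $F_7^\ast$, with respect to containment \cite[Thm.~B]{BLZ}.
\item[(F3)] The foundations of $U^2_4$, $F_7$, $F_7^-$, $AG(2,3)\del e$ and $T_8$ are $\U$, $\F_2$, $\D$, $\H$ and $\F_3$, respectively. Those of $U^2_5$, $U^3_5$ and $Q_6$ are $\V$ \cite{BL,BLZ}.
\item[(F4)] $F_M$ is the tensor product of the foundations of the $3$-connected components of $M$ \cite{BLWZ}.
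\end{itemize}

\begin{df}
Two octahedra are \emph{adjacent} if they are contained in a common minor that has five elements or is of type $U^2_4\oplus U^1_2$. A \emph{block} of $M$ is a connected component of this adjacency relation.
\end{df}

The connected components of the diagram in (F2) correspond to the blocks and to the minors of types $F_7$ and $F_7^\ast$. Let $F_\gamma$ be the colimit of the component of a block $\gamma$. Then
\begin{equation}\label{eq:blocks}
 F_M\ \simeq\ F'\otimes\bigotimes_\gamma F_\gamma,
\end{equation}
where $F'=\F_2$ if $M$ has a minor of type $F_7$ or $F_7^\ast$, and $F'=\Funpm$ otherwise.

Suppose that $M$ has no pentagon. Then all arrows in the diagram are isomorphisms between copies of $\U$. So all octahedra in a block $\gamma$ have the same set of cross ratios, and $F_\gamma$ is a quotient of $\U$ by automorphisms. By \cite[section 5.2]{BL}, it is one of $\U$, $\D$, $\H$ and $\F_3$. Among these four, only $\D$ and $\F_3$ receive a morphism from $\D$, and only $\F_3$ receives one from $\F_3$.

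\subsection{Weights and free bases}\label{ss:weights}

A \emph{square} consists of four bases
\[
 B,\qquad B_1=B-e+e',\qquad B_2=B-f+f',\qquad B_{12}=B-e-f+e'+f'
\]
with $e\neq f$ and $e'\neq f'$ such that $B-e+f'$ or $B-f+e'$ is not a basis. This condition is the same from the point of view of each of the four corners. If it holds and $B$, $B_1$, $B_2$ are bases, then so is $B_{12}$.

A \emph{weight} is a function $w$ from the bases of $M$ to an abelian group $\Gamma$ such that $w(B)+w(B_{12})=w(B_1)+w(B_2)$ for every square. These are the defining relations of the Dress--Wenzel group $\mathbb T_M^{\mathcal B}$ modulo $-1$, and $F_M^\times$ is the subgroup of $\mathbb T_M^{\mathcal B}$ of multidegree zero \cite[sections 1.2 and 4.1]{BL}. So a weight induces a homomorphism $F_M^\times\to\Gamma$ that kills $-1$. An octahedron is \emph{null} for $w$ if its cross ratios map to $0$. Equivalently, $w$ has the same sum on its three pairs of opposite bases.

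If $\Gamma$ is divisible, then homomorphisms to $\Gamma$ extend from subgroups. In this case every homomorphism $F_M^\times\to\Gamma$ that kills $-1$ comes from a weight. Moreover, by (F1), a weight for which all octahedra are null is \emph{affine}, that is, of the form $w(B)=\ell_0+\sum_{i\in B}\ell_i$.

A basis $X$ is \emph{free} if $X-x+y$ is a basis for all $x\in X$ and $y\notin X$. A free basis lies in no square, so its indicator function is a weight. If $X$ is free and not the only basis, then the other bases are the bases of a matroid $\overline M$, the \emph{tightening} of $X$. It has $X$ as a circuit-hyperplane, and $M$ is the corresponding relaxation. Each minor of $\overline M$ either equals the corresponding minor of $M$ or is a tightening of it.

\section{Moving octahedra}\label{s:moving}

\subsection{Swaps}

Let $u$ and $u'$ be parallel or in series in a minor $K$ of $M$. The transposition $(u\,u')$ is an automorphism of $K$, so it permutes the minors contained in $K$. We call this a \emph{swap}. Two minors of $M$ are \emph{equivalent} if they are related by a sequence of swaps.

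\begin{lemma}\label{lem:swap}
Equivalent octahedra lie in the same block and have the same set of cross ratios.
\end{lemma}

\begin{proof}
By duality, it suffices to consider a swap of parallel elements $u,u'$ that takes $Q$ to $Q'\neq Q$. It fixes all hyperplanes of $K$, so the cross ratios agree by (F1). We may assume that $u'$ is deleted in $Q$, and that $u$ lies in $Q$ or is contracted. In the first case $Q$ and $Q'$ are adjacent. In the second case, let $Q^+$ be the five-element minor obtained by restoring $u$. If $u$ is a coloop of $Q^+$, then $Q$ and $Q'$ lie in a minor of type $U^2_4\oplus U^1_2$. Otherwise $Q^+$ contains an octahedron $R$ with $u\in R$. If $R'$ is its image, then consecutive terms of $Q,R,R',Q'$ are adjacent.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $(U,V)$ be a partition of $E(K)$ with $\lambda_K(V)\leq1$. Let $K'$ be a minor of $K$ with $V\subset E(K')$ and $\lambda_{K'}(V)=\lambda_K(V)$. If $N$ is an octahedron or pentagon of $K$ that is carried by $V$, then $K'$ contains a minor $N'$ equivalent to $N$ with $N'\cap V=N\cap V$.
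\end{lemma}

\begin{proof}
If $\lambda_K(V)=0$, then $N\subset V$. The minors of $K$ on $V$ are indexed by the bases of $K|U$, and a basis exchange is a swap. This proves the claim in this case.

If $\lambda_K(V)=1$, write $K$ as the $2$-sum of matroids $K_U$ and $K_V$ with basepoint $z$. A \emph{copy} of $K_V$ is a minor of $K$ on $V+u$, for some $u\in U$, in which $\lambda(V)=1$. It is specified by a pair $(u,C)$ such that $C+u$ and $C+z$ are bases of $K_U$, where $C$ is the contracted set. The minor $N$ is contained in a copy, and $K'$ contains a copy. So it suffices to connect any two copies by swaps of elements of $U$.

The copies $(u,C)$ and $(u',C)$ differ by a swap of parallel elements. The sets $C$ are the bases of $K_U/z$, so it remains to compare $C=I+e$ with $C'=I+e'$. If $e$ and $e'$ are parallel in $K_U/I$, their swap takes $(u,C)$ to $(u,C')$. If not, then $(e',C)$ and $(e,C')$ differ by a swap of elements in series.
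\end{proof}

\begin{lemma}\label{lem:line}
Let $Q$ and $Q'$ be octahedra of $M$ on the same ground set $L$, with contracted sets $C$ and $C'$. If $\cl(C)=\cl(C')$, or if $L$ has rank $2$ in $M/(C\cap C')$, then $Q$ and $Q'$ are equivalent.
\end{lemma}

\begin{proof}
Pass from $C$ to $C'$ by single exchanges. In the first case use bases of $\cl(C)$. In the second case keep $C\cap C'$ and use bases of $M/((C\cap C')\cup L)$. In each step, the two exchanged elements are parallel in the first case, and in series in the second, in the six-element minor that contains both octahedra.
\end{proof}

\subsection{Round sets}

\begin{df}
A set $\cO$ of octahedra is \emph{round} if it is closed under equivalence and every pentagon contains either no member or at least three members of $\cO$.
\end{df}

Every union of blocks is round, by Lemma~\ref{lem:swap}. The members of a round set that are contained in a minor $K$ form a round set of $K$. We say that an octahedron $Q$ of $K$ is \emph{linked} to a pair of elements $\{g,p\}$ if $\lambda_K(W)\geq2$ for every $W\subset E(K)-\{g,p\}$ that carries $Q$. This is automatic if $K$ is $3$-connected.

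\begin{prop}\label{prop:round}
Let $\cO$ be a round set of octahedra of $K$. If some $Q\in\cO$ is linked to $\{g,p\}$, then some member of $\cO$ has both $g$ and $p$ in its ground set.
\end{prop}

\begin{proof}
We use induction on $|E(K)|$ and assume that $\{g,p\}\not\subset Q$. Then $\lambda_K(\{g,p\})=2$. If $K$ has five elements, it is therefore either a pentagon, or of type $C_5$ or $C_5^\ast$ with $\{g,p\}$ not its series or parallel pair, or the direct sum of $Q$ and a single element outside $\{g,p\}$. The claim holds in each case.

Suppose that $E(K)$ is the disjoint union of $Q$ and $\{g,p\}$. Since $\lambda_K(Q)>0$, restoring one of the two elements, say $g$, gives a connected five-element minor. It contains a member of $\cO$ through $g$, which is again linked to $\{g,p\}$. We replace $Q$ by this member.

So we may assume that there is an element $f\notin Q\cup\{g,p\}$. By duality, $f$ is contracted in $Q$. If $Q$ is linked to $\{g,p\}$ in $K/f$, we are done by induction. Otherwise there is a partition $(U,V)$ of $E(K)-f$ such that $g,p\in U$, the set $V$ carries $Q$, and $\lambda_{K/f}(V)\leq1$. As $Q$ is linked in $K$, equation~\eqref{eq:contract} gives $\lambda_K(V)=\lambda_K(V+f)=2$ and $f\in\cl(U)$.

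Assume that $|U|>2$. Tutte's linking theorem gives a proper minor $K'$ on $V\cup\{f,g,p\}$ with $\lambda_{K'}(V+f)=2$. By Lemma~\ref{lem:collapse} and~\eqref{eq:contract}, we have $\lambda_{K'/f}(V)=\lambda_{K/f}(V)$. By Lemma~\ref{lem:transport}, $K'/f$ contains some $Q'\in\cO$ with $Q'\cap V=Q\cap V$. It is linked to $\{g,p\}$ in $K'$ by Lemma~\ref{lem:collapse}, and induction applies.

This leaves $U=\{g,p\}$, so that $f\in\cl\{g,p\}$. In $K/f$, either $g$ and $p$ are parallel or one of them is a loop. So we can name them in such a way that $p$ is deleted in $Q$ and $\cl\{g,f\}=\cl\{g,p\}$. Then $\lambda_{K\del p}(W)=\lambda_K(W)$ for all $W$ that avoid $g$, $p$ and $f$. Hence $Q$ is linked to $\{g,f\}$ in $K\del p$. By induction, $K\del p$ contains a member of $\cO$ through $g$ and $f$. Restoring $p$ gives a five-element minor of rank $2$ in which $\lambda(\{g,p\})=2$, and the five-element case finishes the proof.
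\end{proof}

\subsection{Mixed minors}

Let $\cO$ be a round set, and let $\cN$ be a set of octahedra or pentagons that is closed under equivalence. A minor is \emph{mixed} if it contains a member of $\cO$ and a member of $\cN$.

\begin{prop}\label{prop:mixed}
Let $M$ be $3$-connected. If no proper $3$-connected minor of $M$ is mixed, then no proper minor of $M$ is mixed.
\end{prop}

\begin{proof}
Call $Q\in\cO$ and $N\in\cN$ \emph{linked in $K$} if $K$ contains both and $\lambda_K(W)\geq2$ whenever $W$ carries $Q$ and its complement carries $N$.

We first show that no proper minor has a linked pair. Let $K$ be a smallest one that does. It is not $3$-connected, so it has a $1$- or $2$-separation $(U,V)$. Both $Q$ and $N$ are carried by the same side, say $V$. Reduce $U$ to $\lambda_K(V)$ elements while preserving $\lambda(V)$, and move $Q$ and $N$ into the resulting minor by Lemma~\ref{lem:transport}. Every bipartition of this minor has a part inside $V$. So the two images are linked by Lemma~\ref{lem:collapse}, which contradicts the choice of $K$.

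Now suppose that a proper minor is mixed. By duality we may assume that $M/g$ contains $Q\in\cO$ and $N\in\cN$. They are not linked in $M/g$. So there is a partition $(A,A')$ of $E(M)-g$ with $\lambda_{M/g}(A)\leq1$ such that $A$ carries $Q$ and $A'$ carries $N$. Since $M$ is $3$-connected, we have $\lambda_{M/g}(A)=1$, $\lambda_M(A)=2$ and $g\in\cl(A)$.

Choose $p\in A'$. As $M/g$ is connected, we can remove the elements of $A'-p$ to get a minor $K$ of $M$ on $A\cup\{g,p\}$ with $\lambda_{K/g}(A)=1$. Then $\lambda_K(A)=2$ by~\eqref{eq:contract}. By Lemma~\ref{lem:transport}, $K/g$ contains a member of $\cO$ carried by $A$. It is linked to $\{g,p\}$ in $K$ by Lemma~\ref{lem:collapse}. Proposition~\ref{prop:round} yields an octahedron $Q_1=K/C\del D$ in $\cO$ on a set $\{g,p,b,c\}$, where $C\cup D=A-\{b,c\}$.

Let $M_1=M/C\del D$. It is a proper minor since $|A|\geq3$, and it contains $Q_1$. Therefore $\lambda_{M_1}(A'+g)=\lambda_{M_1}(\{b,c\})=2$, and $\{g,b,c\}$ is a triangle of $M_1$. By Lemmas~\ref{lem:collapse} and~\ref{lem:transport}, $M_1/g$ contains some $N_1\in\cN$ carried by $A'$.

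We claim that $Q_1$ and $N_1$ are linked in $M_1$, which contradicts the first step. Suppose that $W$ carries $N_1$, that its complement carries $Q_1$, and that $\lambda_{M_1}(W)\leq1$. The complement contains two elements of the triangle. So $W_0=W-\{g,b,c\}$ also satisfies $\lambda_{M_1}(W_0)\leq1$. But $W_0\subset A'$ and $|W_0|\geq2$. By Lemma~\ref{lem:collapse}, $W_0$ gives a $1$- or $2$-separation of $M$, which is impossible.
\end{proof}

\section{Matroids with several blocks}\label{s:blocks}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Colour the octahedra in $\gamma$ red and all others blue. Both colours are round sets. We replace $M$ by a minimal $3$-connected minor that contains both colours. By Proposition~\ref{prop:mixed}, no proper minor of $M$ contains both colours. The rank $r$ and the corank of $M$ are at least $3$, because a $3$-connected matroid of rank or corank $2$ is uniform and has at most one block.

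\emph{Step 1: two complementary free bases.} Name the colours $1$ and $2$ in either order. Let $C_i$ be the set of elements that are contracted in some octahedron of colour $i$, and let $D_i$ be the set of those that are deleted in one. Then $C_1\cap C_2=D_1\cap D_2=\emptyset$.

By the splitter theorem, $M$ contains a pentagon or a whirl of rank $3$ \cite[section 12.2]{Oxley}. The octahedra of such a minor lie in one block and have no common element. So we can name the colours in such a way that $C_2\cup D_2=E(M)$.

It follows that $C_1\cap D_1=\emptyset$. Hence an octahedron $Q$ of colour $1$ has contracted set $C_1-Q$ and deleted set $D_1-Q$. So $k=|Q\cap C_1|=|C_1|-(r-2)$ does not depend on $Q$. Since $C_1\neq\emptyset$, Proposition~\ref{prop:round} gives $k\geq1$. Then $|C_1|\geq2$, and the same proposition gives $k\geq2$. Dually, $|Q\cap D_1|\geq2$. Thus $Q$ has two elements in each of $C_1$ and $D_1$, and $C_1\cup D_1=E(M)$. Now the same argument applies to colour $2$.

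We obtain a partition $(X,Y)$ of $E(M)$ with the following properties. Every octahedron has two elements in each part. Red octahedra contract only elements of $X$ and delete only elements of $Y$, and blue octahedra do the opposite. In particular, $X$ is a basis of every red octahedron and $Y$ is a basis of every blue one. There is no pentagon, since the five $4$-subsets of a $5$-set cannot all meet $X$ in two elements. By Proposition~\ref{prop:round}, any $x\in X$ and $y\in Y$ lie in a red octahedron, so $X-x+y$ is a basis. Thus $X$ is free, and likewise $Y$ is free.

\emph{Step 2: a dual non-Fano minor.} Let $y,y'\in Y$ be distinct. The restriction $M|(X+y+y')$ has corank $2$, and $\{y\}$ and $\{y'\}$ are series classes of it. Since there is no pentagon, $X$ splits into at most two series classes. The complement of a series class is a circuit. As $Y$ is free, a circuit with at most one element outside $Y$ has $r+1\geq4$ elements. So $X$ splits into exactly two classes, each with at least two elements. Call this bipartition $\pi(y,y')$. It separates $x$ from $x'$ if and only if $X-x-x'+y+y'$ is a basis.

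Dually, for distinct $x,x'\in X$, the set $Y$ splits into exactly two parallel classes of $M/(X-x-x')$. The elements $y$ and $y'$ lie in different classes if and only if $\pi(y,y')$ separates $x$ from $x'$. Consequently, for distinct $y,y',y''$, any pair $x,x'$ is separated by either none or two of $\pi(y,y')$, $\pi(y,y'')$ and $\pi(y',y'')$.

Fix $y_0\in Y$. Among the classes of all $\pi(y_0,y)$ choose a smallest one, say the class $S$ of $\pi(y_0,y_1)$. Take distinct $x,x'\in S$ and an element $y_2$ such that $\pi(y_0,y_2)$ separates them. By the choice of $S$, neither class of $\pi(y_0,y_2)$ is contained in $S$. So each class of $\pi(y_0,y_1)$ meets each class of $\pi(y_0,y_2)$. Let $I$ consist of one element from each of the four intersections, and let $J=\{y_0,y_1,y_2\}$. The three pairs in $J$ induce the three different partitions of $I$ into two pairs.

Let $K=M/(X-I)\del(Y-J)$. Its dual is a simple matroid of rank $3$ with basis $J$. Each element of $J$ lies on two three-point lines, each containing two elements of $I$, and these six lines cover all pairs not contained in $J$. Hence $K^\ast\simeq F_7^-$. Since $|X|=|Y|$, the minor $K$ contracts an element of $X$ or deletes an element of $Y$. So all its octahedra are red.

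The dual argument gives a minor of type $F_7^-$ whose octahedra are all red. Its diagram (F2) is part of the diagram of $\gamma$, so there is a morphism $\D\to F_\gamma$ by (F3).
\end{proof}

\section{The structure theorem}\label{s:structure}

\subsection{Necessity}

Let $M$ be $3$-connected and without large uniform minors. If $M$ has at least two blocks, then every $F_\gamma$ is $\D$ or $\F_3$ by Theorem~\ref{thmB}. Since $\F_3\otimes\F_3=\F_3$, equation~\eqref{eq:blocks} shows that $F_M$ is of the form $F_0\otimes\D^{\otimes m}$.

If $M$ has at most one block, then we only have to exclude $\F_2\otimes\U$ and $\F_2\otimes\H$. A matroid with one of these foundations is quaternary, but neither binary nor ternary. This contradicts the theorem of Semple and Whittle \cite{SW} stated in the introduction. So $F_M$ appears in the list of Theorem~\ref{thmA}.

\subsection{Graphs with a given number of linkage classes}\label{ss:graphs}

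For $m\geq1$, let $G_m$ be the simple graph on the vertices $u_0,v_0,\dotsc,u_m,v_m$ with the following edges for $1\leq i\leq m$: all four edges between $\{u_{i-1},v_{i-1}\}$ and $\{u_i,v_i\}$, and the edges $u_0v_i$ and $v_0u_i$. Let $G_m^+$ arise by adding the edges $a=u_0v_0$ and $b=u_mv_m$.

The graph $G_m^+$ is $3$-connected. Indeed, $G_1^+=K_4$. For $m\geq2$, the adjacent vertices $u_0,v_0$ dominate the graph, each has two neighbours in $\{u_1,v_1\}$, and the graph without them is $2$-connected.

A \emph{straight linkage} is a pair of disjoint paths in $G_m$ from $u_0$ to $u_m$ and from $v_0$ to $v_m$. A \emph{crossed linkage} is such a pair from $u_0$ to $v_m$ and from $v_0$ to $u_m$. We divide the linkages of each kind into \emph{classes}, generated by the relation of having a path in common.

\begin{lemma}\label{lem:classes}
The graph $G_m$ has one class of crossed linkages and $m$ classes of straight linkages.
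\end{lemma}

\begin{proof}
In a crossed linkage we can replace first one path and then the other by the edges $u_0v_m$ and $v_0u_m$. For straight linkages the case $m=1$ is clear. For $m\geq2$, both paths enter their last vertex from $\{u_{m-1},v_{m-1}\}$. Removing the last edges is a bijection onto the set of all linkages of $G_{m-1}$, and it respects the relation in both directions. So the number of classes is $(m-1)+1$.
\end{proof}

A \emph{heavy forest} is a spanning forest $\Phi$ of $G_m$ with two trees, one containing $u_0,u_m$ and the other containing $v_0,v_m$. It contains a unique straight linkage, whose class we call the class of $\Phi$. Every straight linkage extends to a heavy forest. Heavy forests that differ by one exchange have the same class, since one of the two paths survives.

Represent an edge $uv$ by the vector $\pm(u-v)$, with $a=u_0-v_0$ and $b=u_m-v_m$. We take determinants with respect to the lattice spanned by the edges, so that they are $0$ or $\pm1$ on edge sets. For a spanning forest $\Phi$ of $G_m$ with two trees,
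\begin{equation}\label{eq:heavy}
 \Phi\text{ is heavy}\quad\Longleftrightarrow\quad\det(\Phi,a)=\det(\Phi,b)\neq0.
\end{equation}

\subsection{Ternary examples}

We now work over $\F_3$. Let $V_G$ be the span of the edges, and put $L=\gen{a,b}$, $c=a-b$ and $z=a+b$. The four points of the line $L$ are $a,b,c,z$.

For $n\in\{1,4\}$, let $s_1,\dotsc,s_{n-1}$ be a basis of a new direct summand, and define $s_n$ by $s_1+\dotsb+s_n=z$. Put $S=\{s_1,\dotsc,s_n\}$. Let $M_{m,n}$ be the ternary matroid on the edges of $G_m^+$, the set $S$, and, if $n=4$, the vectors $t_i=s_i-a$ for $1\leq i\leq4$. We call the pairs $\{s_i,t_i\}$ \emph{legs}.

The matroid $M_{m,1}$ is a simple extension of $M(G_m^+)$ of the same rank, so it is $3$-connected. The matroid $M_{m,4}$ is the union of two $3$-connected restrictions with the two common elements $a$ and $b$: one is $M(G_m^+)$, and the other is a spike with tip $a$ from which one other element has been deleted. So it is $3$-connected too.

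A \emph{heavy basis} is a set $S\cup\Phi$ with $\Phi$ a heavy forest. It is a basis by~\eqref{eq:heavy}. Let $p$ be an edge of the linkage in $\Phi$ and let $s\in S$. Contracting $(\Phi-p)\cup(S-s)$ maps $p$ to $\pm c$ and $s$ to $z$. This gives an octahedron $Q(\Phi,p,s)$ on $\{a,b,p,s\}$, which has exactly one heavy basis.

\begin{lemma}\label{lem:upper}
The block of $Q(\Phi,p,s)$ depends only on the class of $\Phi$. If $n=1$, there are no other blocks. If $n=4$, every other block $\gamma$ has $F_\gamma=\F_3$, and at least one block has $F_\gamma=\F_3$.
\end{lemma}

\begin{proof}
Changing $p$ or $s$ gives an adjacent octahedron. Changing $\Phi$ while keeping its linkage gives an equivalent one, by the second case of Lemma~\ref{lem:line}. Now let $(P_1,P')$ and $(P_2,P')$ be straight linkages with a common path $P'$. Extend $P_1$ and $P_2$ to spanning trees of their common component of $G_m-V(P')$. Complete both trees by $P'$ and the same further edges to heavy forests $\Phi_1$ and $\Phi_2$. For $p\in P'$, the sets $\Phi_1-p$ and $\Phi_2-p$ have the same closure. So the first case of Lemma~\ref{lem:line} proves the first claim.

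By Proposition~\ref{prop:round}, every block contains an octahedron $Q$ on a set $\{a,b,p,q\}$. Its contracted set $C$ spans a complement of $L$, and $p$ and $q$ map to the points $c$ and $z$ in some order. Counting dimensions, the set $C_G$ of edges in $C$ spans a complement of $L$ in $V_G$. The rest $C_O=C-C_G$ is empty if $n=1$, and consists of one element from each of three legs if $n=4$.

Since graphic matroids are binary, $p$ and $q$ are not both edges. If neither is an edge, then $n=4$ and they form the fourth leg. By Lemma~\ref{lem:line} we may then replace $C_G$ by $\Phi-p'$, where $\Phi$ is a heavy forest and $p'$ lies on its linkage, and swap $p'$ into $Q$. So we may assume that $p$ is an edge and $q$ is not. If $p$ maps to $\pm c$, then $C_G+p$ is a heavy forest with $p$ on its linkage, by~\eqref{eq:heavy}. If in addition $C_O+q=S$, then $Q$ is of the form $Q(\Phi,p,s)$. This always happens for $n=1$.

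Let $n=4$. A transversal of the four legs that has $k$ of the elements $t_i$ sums to $z-ka$. This is $z$, $b$ or $-c$ for $k\equiv0$, $1$ or $2\pmod 3$, respectively. In $M_{m,4}/C_G$, the four legs and the pair $\{p,b\}$ form a spike of rank $5$ with tip $a$. Two cases remain.

\emph{Case 1: $p$ maps to $\pm c$, and $C_O+q$ has three elements $t_i$.} Mark $b$ and all $t_i$. A transversal of the spike is dependent if and only if it has $2$ or $5$ marked elements. The set $C_O$ contains some $t_j$. Contract it.

\emph{Case 2: $p$ maps to $\pm z$, and $C_O+q$ has two elements $t_i$.} Mark $p$ and all $t_i$. A transversal is dependent if and only if it has $1$ or $4$ marked elements. The set $C_O$ contains some $s_j$. Contract it.

In both cases the other four pairs form a tipless spike of rank $4$ whose dependent transversals are those with $1$ or $4$ marked elements. This is $T_8$, which is represented by $[\,I_4\mid J_4-I_4\,]$ over $\F_3$. After contracting $C$, the element $a$ is parallel to the partner of any element of $C_O$. So a swap turns $Q$ into an octahedron of this $T_8$-minor. By (F3), all blocks of $T_8$ have pasture $\F_3$. Hence $F_\gamma=\F_3$ for the block $\gamma$ of $Q$. Finally, Case~1 does occur: replace three of the $s_i$ by $t_i$ in any $Q(\Phi,p,s)$.
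\end{proof}

\begin{lemma}\label{lem:lower}
For every class $j$ of straight linkages, the indicator function $w_j$ of the heavy bases of class $j$ is a $\Z$-valued weight. Moreover, the heavy basis $X$ defined by the paths $u_0u_1\dotsb u_m$ and $v_0v_1\dotsb v_m$ is free.
\end{lemma}

\begin{proof}
Let $B=S\cup\Phi$ be heavy, with linkage $(P,P')$. Call $S\cup P\cup P'$ the \emph{core} of $B$. Call an element outside $B$ \emph{far} unless it is an edge of $G_m$ with both ends in the same tree of $\Phi$.

We claim that the fundamental circuit of a far element contains the core. The vector $c$ is a signed sum of all edges of $P\cup P'$. We have $a=-(z+c)$, $b=c-z$ and $t_i=s_i+z+c$. So the fundamental circuits of these elements meet $B$ exactly in the core. An edge between the two trees is not spanned by $\Phi$, so its circuit contains $S$. For $f\in P$, consider the function on vertices that is $1$ and $-1$ on the two parts into which $f$ cuts its tree, and $0$ on the other tree. It defines a linear form on $V_G$ that vanishes on $\Phi-f$ and on $z$, but on no edge between the two trees. So the circuit of such an edge contains $P$, and likewise $P'$. This proves the claim.

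The basis $X$ equals its core, and all other elements are far. So $X$ is free.

If $B-e+e'$ is a basis that is not heavy, then $e'$ is far and $e$ is in the core. Indeed, if $e'$ is not far, the vertex sets of the two trees do not change. If $e$ is not in the core, then $e'$ is an edge, and $P$ and $P'$ survive. They still lie in different trees, as otherwise the new forest would span $z$.

Now take a square $B,B_1,B_2,B_{12}$ with $B$ heavy. If neither $B_1$ nor $B_2$ were heavy, then by the claim both $B-e+f'$ and $B-f+e'$ would be bases. So one of $B_1,B_2$ is heavy. If both are, then all four corners have the form $S\cup\Phi'$ with $\Phi'$ a forest of $G_m$. Over $\Z$, the determinant $\det(\Phi',z)$ lies in $\{0,\pm1,\pm2\}$. It is nonzero exactly when $S\cup\Phi'$ is a basis, and it is $\pm2$ exactly when $\Phi'$ is heavy. So the Pl\"ucker relation over $\Z$ shows that $B_{12}$ is heavy as well.

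Thus the heavy corners of any square are none, two adjacent ones, or all four. Adjacent heavy bases have the same class. Hence $w_j$ is a weight.
\end{proof}

\begin{prop}\label{prop:ternary}
The foundation of $M_{m,1}$ is $\D^{\otimes m}$ for $m\geq2$. The foundation of $M_{m,4}$ is $\F_3\otimes\D^{\otimes m}$ for $m\geq1$.
\end{prop}

\begin{proof}
The octahedron $Q(\Phi,p,s)$ is non-null for $w_j$ if and only if $\Phi$ has class $j$. A ternary matroid has no pentagon, so nullity is constant on blocks. Hence the $m$ classes give $m$ distinct blocks $\gamma_j$, and each $F_{\gamma_j}^\times$ is infinite. In the stated cases there are at least two blocks, so $F_{\gamma_j}=\D$ by Theorem~\ref{thmB}. The result follows from Lemma~\ref{lem:upper} and~\eqref{eq:blocks}.
\end{proof}

\subsection{Sufficiency}

The matroids $M(K_4)$, $U^2_4$, $AG(2,3)\del e$, $F_7$, $F_7^-$ and $T_8$ realize $\Funpm$, $\U$, $\H$, $\F_2$, $\D$ and $\F_3$. In view of Proposition~\ref{prop:ternary}, the next result completes the proof of Theorem~\ref{thmA}.

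\begin{prop}
Let $M$ be one of the matroids in Proposition~\ref{prop:ternary}, and let $\overline M$ be the tightening of the free basis $X$. Then $\overline M$ is $3$-connected and without large uniform minors. Its foundation is $\F_2\otimes\D^{\otimes(m-1)}$ if $n=1$ and $\K\otimes\D^{\otimes(m-1)}$ if $n=4$.
\end{prop}

\begin{proof}
Tightening changes the rank of $X$ only. We have $\lambda_{\overline M}(X)=r(E(M)-X)-1\geq2$, since $a$, $b$ and $u_0v_1$ are independent. So $\overline M$ is $3$-connected. A tightening of a minor is never a pentagon, so $\overline M$ has no pentagon.

The octahedra of $M$ that have $X$ as a basis are the non-null ones for the indicator function of $X$. So they form a union of blocks, and none of these has pasture $\F_3$. By Lemma~\ref{lem:upper}, they form exactly one block $\gamma$, namely the one of the class of $X$.

We compare the diagrams (F2) of $M$ and $\overline M$. The matroids $U^2_4$ and $U^2_4\oplus U^1_2$ have no circuit-hyperplane, and the relaxations of $C_5$ and $C_5^\ast$ are pentagons. So a minor of $\overline M$ of one of these four types is also a minor of $M$, and it does not have $X$ as a basis. Conversely, every basis of a minor of these types is a basis of one of its octahedra. So such a minor of $M$ survives in $\overline M$ unless its octahedra lie in $\gamma$. Hence the blocks of $\overline M$ are the blocks of $M$ other than $\gamma$, with the same pastures.

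By Theorem~\ref{thmB}, $M$ has an $F_7^-$-minor whose octahedra lie in $\gamma$. It has $X$ as a free basis, and its tightening is $F_7$. So $F'=\F_2$ for $\overline M$, and~\eqref{eq:blocks} gives the result.
\end{proof}

\section{Matroids with large uniform minors}\label{s:large}

In this section we use three further results.
\begin{itemize}
\item[(Q1)] The excluded minors for quaternary matroids are $U^2_6$, $U^4_6$, $P_6$, $F_7^-$, $(F_7^-)^\ast$, $P_8$ and $P_8^=$ \cite{GGK}.
\item[(Q2)] If a quaternary matroid is not a direct sum or $2$-sum of two non-binary matroids, then its $\F_4$-representation is unique up to row operations, column scalings and the Frobenius automorphism \cite{Kahn}.
\item[(Q3)] The matroids in (Q1), as well as $U^3_6$, $F_7^=$, $(F_7^=)^\ast$ and $P_8^-$, are not $2$-regular; see \cite[Thm.~1.2]{BOSW}.
\end{itemize}
Here $F_7^=$ is the relaxation of $F_7^-$. The matroids $P_8^-$ and $P_8^=$ arise from $P_8$ by relaxing one or both of its two disjoint circuit-hyperplanes.

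\subsection{The $2$-regular matroids}

Recall that $\V^\times$ is the subgroup of $\Q(x,y)^\times$ generated by $-1$, $x$, $1-x$, $y$, $1-y$ and $x-y$. By (F1), its fundamental elements are the $30$ cross ratios of the points $\infty,0,1,x,y$. The group $S_5$ acts on $\V$ and permutes them transitively. There are morphisms from $\V$ to $\F_4$ and to $\F_5$.

\begin{lemma}\label{lem:V}
Every endomorphism of $\V$ is an automorphism. For any weight, the non-null octahedra form a round set.
\end{lemma}

\begin{proof}
An endomorphism is determined by the images $s$ and $t$ of $x$ and $y$. These are fundamental elements such that $s-t\in\V^\times$. Composing with an element of $S_5$, we may assume that $s=x$. The Klein four-group on $\{\infty,0,1,x\}$ fixes the cross ratio $x$ and permutes the other four octahedra transitively. So we may also assume that $t$ is a cross ratio of $\{\infty,0,1,x\}$ or of $\{\infty,0,1,y\}$. Among these twelve elements, only $t=y$ has $x-t\in\V^\times$. This proves the first claim.

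The cross ratios of the three octahedra through $\infty$ and $0$ generate $\V^\times$ together with $-1$. By symmetry, a pentagon with three null octahedra has five. With Lemma~\ref{lem:swap}, this proves the second claim.
\end{proof}

\begin{lemma}\label{lem:tight}
Every tightening of a $2$-regular matroid is quaternary.
\end{lemma}

\begin{proof}
By (Q1) and (Q3), it suffices to show that no relaxation of a matroid in (Q1) is $2$-regular. The matroids $U^2_6$ and $U^4_6$ have no circuit-hyperplane. The relaxations of $P_6$, $F_7^-$ and $(F_7^-)^\ast$ are $U^3_6$, $F_7^=$ and $(F_7^=)^\ast$.

The circuit-hyperplanes of $P_8$ are $1234$, $5678$, and the eight sets $1268$, $3468$, $2357$, $1457$, $1356$, $1378$, $2467$, $2458$, which form one orbit under the symmetries of $P_8$. Relaxing $1234$ or $5678$ gives $P_8^-$. If we relax $1268$ in $P_8$ or in $P_8^=$, contract $1$ and delete $3$, then we obtain $P_6$.
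\end{proof}

\begin{prop}\label{prop:2reg}
Let $M$ be a $3$-connected $2$-regular matroid with a pentagon $N$. Then $F_N\to F_M$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:V}, it suffices to show that $F_M\simeq\V$. We use induction on $|E(M)|$. By (Q3), the only $3$-connected $2$-regular matroid on six elements with a pentagon is $Q_6$. So by (F3) we may assume that $|E(M)|\geq7$. By the splitter theorem and duality, we may assume that $M\del e$ is $3$-connected and has a $Q_6$-minor.

A $2$-regular representation of $M$ gives morphisms $\V\simeq F_{M\del e}\to F_M\to\V$, whose composition is an automorphism. So it suffices to show that $F_{M\del e}^\times\to F_M^\times$ is surjective. Suppose that it is not. Then there is a weight $w$ with values in $\R/\Z$ for which all octahedra of $M\del e$ are null, but some octahedron of $M$ is not.

Call a pentagon null if its five octahedra are. By induction, a proper $3$-connected minor that contains a null pentagon has only null octahedra. By Proposition~\ref{prop:mixed} and Lemma~\ref{lem:V}, this holds for all proper minors. So $w$ is affine on every proper minor that contains a null pentagon.

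\emph{Step 1: the support of $w$.} Fix a $Q_6$-minor of $M\del e$. Let $d$ be the common point of its two three-point lines, let $c$ be the point on neither line, and let $Z_0$ consist of the other four points. Then $Q_6\del d$ and $Q_6/c$ are null pentagons, and $Z_0$ is both a circuit and a cocircuit of $Q_6$.

After subtracting an affine function, $w$ vanishes on all bases that avoid $e$. Let $g\neq e$, and let $K\in\{M\del g,M/g\}$ contain a null pentagon. Then $w$ is affine on $K$ and vanishes on the connected matroid $K\del e$. So it is constant on the bases of $K$ that contain $e$. Subtracting a multiple of the indicator function of $e\in B$, we make this constant zero for $K=M\del d$. If $g\neq d$, then $K$ and $M\del d$ have a common basis containing $e$, because $M$ is $3$-connected. So $w$ vanishes on $K$.

Let $D$ be the set of elements $g$ such that $w$ vanishes on $M\del g$. Let $C$ be the set of those such that $w$ vanishes on $M/g$. As $w\neq0$, these sets are disjoint. We have $d,e\in D$ and $c\in C$, and the set $Z=E(M)-(C\cup D)$ is contained in $Z_0$. Every basis with nonzero weight contains $D$ and avoids $C$.

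\emph{Step 2: a basis $X$ with $w(X)\neq0$ is free.} Call $x\in X$ and $y\notin X$ \emph{neighbours} if $X-x+y$ is a basis. Every element has at least two neighbours. Let $d'\in D$ and $c'\in C$. Let $x\neq d'$ be a neighbour of $c'$, and let $y\neq c'$ be a neighbour of $d'$. The function $w$ vanishes on all bases that contain $c'$ or avoid $d'$. So the exchanges $(x,c')$ and $(d',y)$ cannot span a square at $X$. Hence $d',c'$ are neighbours, and so are $x,y$.

It follows that all elements of $C$ have the same set $X_0\supset D$ of neighbours, that all elements of $D$ have the same set $Y_0\supset C$ of neighbours, and that each element of $X_0$ is a neighbour of each element of $Y_0$.

Suppose that $t\notin X\cup Y_0$. Then the fundamental circuit of $t$ is contained in $Z$. Since the proper subsets of $Z_0$ are independent, this circuit is $Z=Z_0$, and $|X\cap Z|=3$. Dually, if $X_0\neq X$, then $Z=Z_0$ is a cocircuit and $|X\cap Z|=1$. If $X$ is not free, one of these two cases occurs. They are dual to each other, and we consider the first.

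For $s\in Z-t$, the exchanges $(s,t)$ and $(d,c)$ span a square, which gives $w(X-s+t)=w(X)\neq0$. So the preceding discussion applies to all four bases $D\cup(Z-s)$ with $s\in Z$. Each of them has three elements in $Z$, so each $c'\in C$ is a neighbour of all its elements. Thus $(M/D)|(Z+c')\simeq U^3_5$. Two elements of $C$ that are not parallel in $M/D$ would form a $U^3_6$ or a $P_6$ with $Z$. So $r(C\cup D)=|D|+1$. As $r(Z)=3$ and $r(M)=|D|+3$, we get $\lambda_M(Z)=1$, a contradiction. So $X$ is free.

\emph{Step 3: comparison with the tightening.} The matroid $M\del d$ is not a $2$-sum of two non-binary matroids. Otherwise one side carries the null pentagon $Q_6\del d$, and the summand on the other side has an octahedron through the basepoint \cite{Bixby}. Choose an element $g$ of this octahedron other than $e$ and the basepoint. By Lemma~\ref{lem:transport}, both $M\del g$ and $M/g$ contain a null pentagon. So $g\in C\cap D$, which is impossible.

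Let $\overline M$ be the tightening of $X$. It is quaternary by Lemma~\ref{lem:tight}. Since $d,e\in X$, we have $\overline M\del e=M\del e$ and $\overline M\del d=M\del d$. By (Q2), we can choose $\F_4$-representations of $M$ and $\overline M$ that agree outside $e$. Again by (Q2), their restrictions to $E(M)-d$ are related by an equivalence. It induces a self-equivalence of the representation of $M\del\{d,e\}$. This matroid is non-binary, so the field automorphism is trivial. It is connected, so the row operation is a scalar. Hence the two columns labelled $e$ are proportional, and $M=\overline M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $M$ be $3$-connected and $2$-regular. If it has a pentagon, then $F_M\simeq\V$ by Proposition~\ref{prop:2reg}. Otherwise Theorem~\ref{thmA} applies, and $\Funpm$ and $\U$ are the only pastures in its list that map to both $\F_4$ and $\F_5$. The second statement follows from (F4).
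\end{proof}

\subsection{Large indecomposable foundations}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\alpha$ be an indeterminate. Let $N_m$ be the matroid over $\Q(\alpha)$ on the edges of $G_m^+$ and the vector $z=a+\alpha b$. It is $3$-connected, being a simple extension of $M(G_m^+)$ of the same rank. The determinant of a basis is $\pm1$ if the basis avoids $z$. Otherwise it has the form $p+q\alpha$ with $p,q\in\{0,\pm1\}$. So substituting any $\alpha\notin\{0,\pm1\}$ from any field preserves the matroid. This proves (1).

Since $N_m$ is quaternary, it has no minor of type $U^2_6$ or $U^4_6$. Suppose that it has a minor of type $U^3_6$. As $N_m\del z$ is graphic, $z$ is contracted in this minor. Restore $z$ and dualize. We get a matroid $K$ of rank $3$ such that $K\del z\simeq U^3_6$ and $K/z$ is binary. So its six other points lie in pairs $\{e_i,e_i'\}$ on three lines through $z$.

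Up to sign, the determinants of the dual representation are among those of $N_m$, and those involving $z$ are $0$ or $\pm1$. After changing signs of vectors, we therefore have $e_i'=e_i+x_iz$. Here $\pm x_i=\det(e_i,e_i',e_j)$ for $j\neq i$. The eight transversals have determinants $\delta+\sum_{i\in I}\epsilon_ix_i$ for $I\subset\{1,2,3\}$, with fixed $\delta$ and fixed signs $\epsilon_i$.

These eight values and the $x_i$ are nonzero and of the form $p+q\alpha$ with $p,q\in\{0,\pm1\}$. So they are nonzero modulo $2$. Hence the $x_i$ generate a proper subgroup of $\F_2+\F_2\alpha$, and they are all congruent modulo $2$. So one of the two coefficients is $\pm1$ in all three $x_i$. This coefficient takes four different values on the transversals, which is impossible. This proves (2).

The order of vanishing of the determinant at $\alpha=-1$ is a weight with values in $\{0,1\}$. By~\eqref{eq:heavy}, it is the indicator function of the bases $\Phi+z$ with $\Phi$ heavy. So these bases occupy none, two adjacent ones, or all four corners of each square. As before, the indicator function $w_j$ of those of class $j$ is a weight. For an edge $p$ of the linkage in $\Phi$, contracting $\Phi-p$ gives an octahedron on $\{a,b,p,z\}$. It is non-null for $w_j$ exactly when $\Phi$ has class $j$. By Lemma~\ref{lem:classes}, we get $m$ linearly independent homomorphisms $F_{N_m}^\times\to\Z$. So this finitely generated group has rank at least $m$.

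Let $F_{N_m}\simeq P_1\otimes\dotsb\otimes P_k$. By (Q2), the set $\Hom(F_{N_m},\F_4)=\prod\Hom(P_i,\F_4)$ has two elements. If $P_i$ has a fundamental element, then the Frobenius automorphism acts freely on $\Hom(P_i,\F_4)$. So only one factor $P_i$ has fundamental elements. The fundamental elements of a tensor product come from its factors. So $P_i^\times\to F_{N_m}^\times$ is surjective by (F1). Its kernel is contained in $\{\pm1\}$, which proves (3).
\end{proof}

\section{Applications}\label{s:applications}

\subsection{The meaning of the multiplicities}

Let $M$ be a matroid without large uniform minors. By \cite[section 5.3]{BL}, there is a unique decomposition
\[
 F_M\simeq F_0\otimes\U^{\otimes u}\otimes\H^{\otimes h}\otimes\D^{\otimes m}\qquad\text{with }F_0\in\{\Funpm,\F_2,\F_3,\K\}.
\]
Theorem~\ref{thmA} and (F4) identify two of the exponents.

\begin{cor}
The exponent $u$ is the number of $3$-connected components of $M$ that are near-regular but not regular. The exponent $h$ is the number of those that are hexagonal but not near-regular.
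\end{cor}

\subsection{Representation classes}

Baker and Lorscheid show that there are twelve possibilities for the class of pastures over which a matroid without large uniform minors is representable \cite[Thm.~D]{BL}. Since $\D$ and $\D^{\otimes m}$ map to the same pastures for $m\geq1$, and since $\D$ maps to $\F_3$, Theorem~\ref{thmA} gives the following.

\begin{cor}
Exactly eight of the twelve classes belong to $3$-connected matroids without large uniform minors. Their characteristic pastures are $\Funpm$, $\U$, $\D$, $\H$, $\F_3$, $\F_2$, $\F_2\otimes\D$ and $\K$.
\end{cor}

\subsection{Valuations}

The valuations of $M$ up to rescaling are the morphisms from $F_M$ to the tropical hyperfield. The space of such morphisms is a tropical line for $\U$, a ray for $\D$, and a point for $\H$, $\F_2$ and $\F_3$. Hence Theorem~\ref{thmA} has the following consequence.

\begin{cor}
The valuations of a $3$-connected matroid without large uniform minors, up to rescaling, form a tropical line or an orthant $\R_{\geq0}^m$. The tropical line occurs exactly for the near-regular matroids that are not regular. Every $m\geq0$ occurs, already for dyadic matroids.
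\end{cor}

\end{document}
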